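# Exact ground states of a cluster model of decagonal tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal density of the decagonal vertex cluster of Reichert and Gähler in random Penrose pentagon tilings is determined exactly, for every composition at which relaxed Gummelt coverings exist. If all tile numbers are frozen at those of a covering, the maximizers are proved to be precisely the coverings. If only the ratio of pentagons to other tiles is fixed and grains may form, the optimum is instead a two-phase state, with 1.3% more clusters at the Penrose composition. An energy gain $\lambda$ per star, in units of the cluster energy, removes this instability at the sharp threshold $\lambda=1/2$. For $1/2<\lambda\le1$ the ground states are exactly the relaxed coverings, and at the Penrose composition an arbitrarily weak coupling between clusters selects the perfect tiling.

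## I. Introduction

A quasicrystal can often be viewed as a dense arrangement of one atomic cluster, whose copies share atoms with their neighbors. As only a few ways of sharing are possible, a preference for this cluster can order the structure over long distances. This idea has been made precise in two ways (see Ref. [1] for a review). One may demand that the cluster cover the structure, as Gummelt did with her marked decagon [2], or that it occur as often as possible, as Jeong and Steinhardt proposed [3].

The second principle is closer to an energy, but harder to analyze. Jeong and Steinhardt gave a proof for one large cluster, which leads to the perfect Penrose tiling [4]. Other clusters lead to random tilings of supertiles, which have been identified from simulations [3,5]. Henley [6] pointed out that proofs are lacking in this case, and that the answer can depend on the boundary conditions. For the star decagon in rhombus tilings, he exhibited a two-phase state with more clusters than the supertile random tiling.

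Reichert and Gähler [7], building on work of Gummelt and Bandt [8], studied coverings in which the small overlaps of Gummelt's decagon need not be oriented. They realized this *relaxed rule* by a vertex cluster in random Penrose pentagon tilings (PPTs). Their simulations indicate that the tilings richest in this cluster are the relaxed coverings, and they argued that Henley's phase separation cannot occur. Within these states, a further coupling was found to produce perfect order, and this model was later extended to three dimensions [9]. We know of no proof of these ground state properties.

In this paper, the maximization problem is solved by exact counting. Section II translates the cluster into a local pattern of hexagon-boat-star (HBS) tilings. In Sec. III, we characterize the relaxed coverings as the cases of equality in a bound on the number of clusters. In Sec. IV, we determine the maximal cluster density at fixed composition, together with the states attaining it, and find that phase separation does occur. Section V shows how an energy for star tiles restores the equivalence of the two ordering principles, and Sec. VI treats the coupling between clusters. One case, pure cluster counting in a single periodic cell, is only bounded here and not settled (Sec. VII).

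## II. Vertex clusters in random Penrose pentagon tilings

As in Ref. [7], a random PPT is an edge-to-edge tiling by regular pentagons and three spiky tiles (rhombi, ships, and stars), in which every spiky tile is surrounded by pentagons. Joining the centers of adjacent pentagons gives an equivalent HBS tiling, with one hexagon, boat, or star around each rhombus, ship, or star.

We write $a,b,c$ for corners of $72^\circ,144^\circ,216^\circ$. The HBS tiles then read

$$\text{hexagon: } abbabb,\qquad \text{boat: } acacabbb,\qquad \text{star: } acacacacac,$$

and the possible vertices are $bc$, $aac$, $abb$, $aaab$, and $aaaaa$. Sides of type $bb$ will be called *flat*. The middle $b$ of a boat is its *keel*. It lies between two flat sides, whereas every other $b$ corner lies between a flat side and an $ab$ side. An $a$ corner between two $c$ corners is a *peak*, so that a boat has one peak and a star five.

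Let $H,B,S$ be the numbers of the three tiles, and $N$ the number of clusters. These are taken per unit cell for a periodic tiling, and per unit area for a translation-invariant ensemble of tilings. A mixture of ensembles describes coexisting macroscopic grains. Our arguments move weights over bounded distances only. They therefore apply in both settings, and to finite grains up to a term proportional to the perimeter. For ensembles, statements about equality hold with probability one.

We put

$$Z=H+B+S,\qquad u=B+2S,\qquad x=u/Z. \tag{1}$$

The PPT has $Z$ spiky tiles and $2Z+u$ pentagons, so we call $x$ the *composition*. Subdividing the HBS tiles gives $2u+Z$ thick and $2Z-u$ thin Penrose rhombi. The area is thus proportional to $u+\tau Z$, where $\tau=(1+\sqrt5)/2$, and the perfect tiling has $x=1/\tau$. Since $\tau$ is irrational, a periodic cell fixes both $u$ and $Z$. It does not fix $S$, because a flip can trade a hexagon and a star for two boats.

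For PPT edges of unit length, the vertex cluster consists of fifteen points: a center, four inner points at distance $1$ in the directions $\pm18^\circ,\pm126^\circ$, and ten outer points at distance $\tau$ in the directions $18^\circ+36^\circ j$. Only these points count, and not the tiles between them. Nevertheless, *the clusters correspond one-to-one to the peaks whose two sides both face flat sides.* We call such peaks *occupied*, and all others *empty*.

To see this, note that in each PPT tile a corner is at least $\sin36^\circ$ away from every side not containing it. As $2\sin36^\circ>1$, a segment of length at most $1$ between two vertices lies in a single tile. Two vertices at distance $1/\tau$ therefore span a short diagonal of a spiky tile. Such a diagonal never ends at a tip. At a $144^\circ$ corner it continues the edge between the two pentagons, and at a concave corner it continues a side of the spiky tile.

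Each inner point of a cluster is at distance $1/\tau$ from the outer point behind it. Hence all four are joined to the center by edges, and the center is the tip of a spiky tile, surrounded by three pentagons. The inner points at $\pm18^\circ$ must be concave corners, which means that the tip corresponds to a peak. Those at $\pm126^\circ$ must be $144^\circ$ corners, which means that both sides of the peak face flat sides. Conversely, under these conditions the three pentagons and the four short diagonals supply all fifteen points.

Three consequences will be used repeatedly.

(A) An occupied peak sits at a vertex $abb$, and the two adjacent $c$ corners sit at vertices $bc$. We call the third edge at the peak its *stem*.

(B) If a $c$ corner of a star lies between two occupied peaks, the corner opposite to it is a keel. We say that this boat is *attached* to the star. Its $ab$ sides lie on the stems of the two peaks.

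(C) An unattached boat has at most one flat side facing an occupied peak. Indeed, if the keel lies at that peak, the other flat side is the stem and faces a side with a $b$ corner. If the keel lies at the $c$ corner and both flat sides face occupied peaks, the boat is attached.

## III. Supertiles and relaxed coverings

A *group* is a star together with its attached boats, or a single unattached boat. For a star, let $k$, $m$, and $z$ be the numbers of $c$ corners adjacent to two, one, and no occupied peaks, so that $k+m+z=5$. Let $e$ of its $k$ attached boats have an empty peak. The group then has

$$u=k+2,\qquad N=\tfrac12(5+3k-z)-e, \tag{2}$$

and contributes $z+2e$ to $3u-2N-S$. An unattached boat contributes $1$ or $3$, and a hexagon nothing. Therefore

$$\Delta:=3u-2N-S\ge0. \tag{3}$$

We call a group *complete* if it contains a star and has $z=e=0$. Then $k=1$, $3$, or $5$.

*Each complete group determines an HBS tile enlarged by $\tau^2$.* To describe it, we give the HBS edges unit length and put $\zeta=e^{2\pi i/5}$. For a set $I$ of indices modulo 5 which does not omit two consecutive ones, let $T_I$ be the union of the rhombi spanned at the origin by cyclically successive vectors $\zeta^j$, $j\in I$. For $|I|=3,4,5$ this is a hexagon, boat, or star, with the origin as *interior vertex*. Its corners are

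$$\zeta^j\ \ (j\in I),\qquad -\tau\zeta^j\ \ (j\pm2\in I),\qquad \zeta^j/\tau\ \ (j\notin I). \tag{4}$$

Place the star of a complete group with its $c$ corners at $\zeta^j$ and its peaks at $-\tau\zeta^j$, and let $I$ label the occupied peaks. Their stems end at $-\tau^2\zeta^j$. A boat is attached at $\zeta^j$ exactly if $j\pm2\in I$. Its outer tips are then $-\tau^2\zeta^{j\pm2}$, its peak is $2\tau\zeta^j$, and its stem ends at $\tau^3\zeta^j$. By Eq. (4), the stem ends and the empty peaks are precisely the corners of $-\tau^2T_I$, which we call the *supertile*.

Successive corners of the supertile are joined by a path of three edges, which passes through a $c$ corner and an occupied peak and ends with the stem. By (A), the two outside angles along this path are $b$ corners of one tile. The path and the side of the supertile bound a trapezoid, congruent to half a hexagon. The supertile is the union of the group and these trapezoids, and every boundary edge of the group is a short side of one of them.

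The tile containing a trapezoid is a hexagon or an unattached boat. (In a boat, the long side runs from a $b$ corner through the interior vertex to an outer tip.) By (C), a boat contains at most one trapezoid. Hence supertiles do not overlap. Two of them are *glued* along a side if their trapezoids are the halves of one hexagon, and all other sides are *free*. A tiling in which the supertiles fill the plane is a *supertiling*. The contents of the supertiles are as follows.

| supertile | $H$ | $B$ | $S$ | $u$ | $Z$ | $N$ |
|---|---|---|---|---|---|---|
| hexagon | 3 | 1 | 1 | 3 | 5 | 4 |
| boat | 4 | 3 | 1 | 5 | 8 | 7 |
| star | 5 | 5 | 1 | 7 | 11 | 10 |

In every supertiling, therefore,

$$N=3u-Z,\qquad S=2Z-3u. \tag{5}$$

Conversely, take any enlarged HBS tiling, choose one of the two interior vertices in each hexagon, and fill each tile with its group and trapezoids. The trapezoids pair up to hexagons, and a supertiling results. Supertilings thus correspond one-to-one to HBS tilings with two states per hexagon. These are the 4-level tilings, and they are the data which specify a relaxed covering [7].

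The positions of the clusters also agree with those of the covering. A cluster center lies $1/\tau$ inside its peak, that is, at $-\zeta^j$ for $j\in I$ and at $\tau^2\zeta^j$ for $j\pm2\in I$. These points are the corners of the enlarged spiky tile inside $-\tau^2T_I$. From now on, we identify supertilings with relaxed coverings.

There are $2(H+B)$ flat sides, and each cluster uses two of them. If $F$ denotes the number of flat sides which do not face an occupied peak, then

$$N=H+B-F/2. \tag{6}$$

*We have $F=0$ if and only if the tiling is a relaxed covering.* Henley studied a similar condition, that all thin rhombi be covered, for the star decagon, where it admits additional tiles [6].

A supertiling has $F=0$ by construction. Suppose conversely that $F=0$. By (C), all boats are attached. By (A), every $b$ corner sits at a vertex $bc$ or at an occupied peak. We first show that there is no vertex $aac$, by deriving two properties of any such vertex $v$.

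(i) *Both neighbors of the $c$ corner at $v$ are again vertices $aac$.* At such a neighbor, the tile with the $c$ corner has an $a$ corner, and the tile facing it has $b$ or $c$. If it were $b$, that $a$ corner would be an occupied peak with a side facing an $ab$ side, which is impossible.

(ii) *Neither $a$ corner at $v$ is a peak.* The edge between these corners cannot have two $c$ corners at its far end, so one of the tiles has an $ab$ side there. By (i), its other side at $v$ is of type $ac$, so this tile is a boat. It is attached, and by (B) the edge is a stem. The second tile therefore has an $ab$ side there as well.

Every $c$ corner is adjacent to a peak of its own tile, so that (i) contradicts (ii). All $c$ corners thus sit at vertices $bc$. The $b$ corner there has a flat side, which faces an occupied peak adjacent to the $c$ corner. Hence $z=e=0$, and all groups are complete. Both flat sides of every hexagon face occupied peaks, so every hexagon consists of two trapezoids. The supertiles therefore fill the plane, as claimed.

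In particular, *if $H$, $B$, and $S$ are frozen at the values of some relaxed covering, the states of maximal cluster density are exactly the relaxed coverings with these values.*

## IV. Cluster density maximization

We now fix only the composition, which is what the flips of Ref. [7] conserve. It is also the constraint considered by Henley [6]. *Every random PPT satisfies*

$$N\le\tfrac75\,u. \tag{7}$$

*Equality holds precisely for tilings by hexagons alone, for supertilings with $x=5/8$, and for mixtures of these.*

Let $\sigma=7u-5N$. By Eq. (2), a group with a star contributes

$$\sigma(G)=\tfrac12(3-k+5z)+5e, \tag{8}$$

and an unattached boat contributes $2$ or $7$, according as its peak is occupied or empty. The complete groups contribute $1$, $0$, and $-1$. With primes denoting numbers of supertiles, we get

$$\sigma=H'-S'+\sum_{G\text{ incomplete}}\sigma(G). \tag{9}$$

We will show that an excess of star supertiles requires free sides, and that these are paid for by the incomplete groups.

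Around a vertex, the supertile corners connected through glued sides form a *fan*. A fan either closes up, or it is *open*, with two free sides and an angle of at most $288^\circ$. We call an open fan *narrow* if its angle is at most $144^\circ$, and *wide* otherwise. If $L$ is the number of wide fans, then

$$H'-S'+L/3\ge0, \tag{10}$$

*with strict inequality if there are free sides.*

This is proved by redistributing weights, as in the discharging method of graph theory. In the following argument, $a,b,c$ refer to corners of supertiles. Give each $ab$ side the weight $9$, and each $ac$ side and flat side the weight $-3$. Hexagon, boat, and star then weigh $30$, $0$, and $-30$, so the total is $30(H'-S')$.

Each end of a glued pair of sides receives a weight which depends on the two corners meeting there:

- $aa$ receives $6$, $ac$ receives $-3$, and $bc$ receives $0$.
- $ab$ receives $-6$ if the glued side of the $b$ corner is flat, and $9$ otherwise.
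- $bb$ receives $12$. If both sides are flat, this is reduced by $15$ for each of the two corners which is not a keel.

The two ends together never receive more than the weight of the two sides. There are eight ways of gluing, listed such that the first letters meet at one end:

| sides | side weights | end weights |
|---|---|---|
| $ac/bb$ | $-6$ | $-6+0$ |
| $ac/ab$ | $6$ | $6+0$ |
| $ac/ba$ | $6$ | $9-3$ |
| $ac/ca$ | $-6$ | $-3-3$ |
| $ab/ab$ | $18$ | $6+12$ |
| $ab/ba$ | $18$ | $9+9$ |
| $ab/bb$ | $6$ | $-6+12$ |
| $bb/bb$ | $-6$ | $\le24-30$ |

The last line holds because each flat side has an end which is not a keel.

On a free side, an $a$ end receives $1$ and a $c$ end $-4$. A $b$ end receives $8$ on an $ab$ side. On a flat side, it receives $0$ if it is a keel and $-3$ otherwise. Again, the ends receive at most the weight of the side. Hence $30(H'-S')$ is at least the sum of the weights collected by the fans.

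The closed fans $bc$, $aac$, $aaab$, and $aaaaa$ collect $0$, $0$, at least $0$, and $30$. The closed fan $abb$ collects at least $12-6-6=0$, since each reduction by $15$ comes with a $b$ corner whose other side is not flat and which thus brings $9$ instead of $-6$.

The narrow fans $a$ and $aa$ collect $2$ and $8$. The narrow fan $b$ collects $0$ for a keel and $5$ otherwise. For the wide fans, up to reflection, one finds:

| fan | $c$ | $ab$ | $aaa$ | $ac$ | $bb$ | $aab$ | $aba$ | $aaaa$ |
|---|---|---|---|---|---|---|---|---|
| weight | $-8$ | $\ge-5$ | $14$ | $-6$ | $\ge-2$ | $\ge1$ | $\ge-10$ | $20$ |

Here the entry for $bb$ uses that each reduction by $15$ comes with a free $ab$ side, which brings $8$.

We conclude that $30(H'-S')\ge-10L$, which is Eq. (10). Among open fans, only a single keel and $aba$ can attain the bounds $0$ and $-10$. Every free side has an end at a $c$ corner or at a $b$ corner other than a keel, and the fan there is of neither kind. This proves strictness.

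We now return to the small tiles. Call a free side *clean* if its trapezoid is half of a hexagon whose other half borders only hexagons. *At least $L$ free sides are not clean.*

To see this, consider a clean side and the other half of its hexagon. The flat side of this half faces a side with a $b$ corner at one end at least, and that vertex is $abb$. Its $a$ corner belongs to a hexagon, which therefore has a $b$ corner at one end of the clean side and meets our hexagon along an $ab$ side. At this end, $36^\circ+144^\circ$ lie outside the fan, so the fan is narrow.

The same fan cannot be obtained in this way from both of its free sides. Two distinct $b$ corners would leave no room for the fan, and a single one would need two $ab$ sides. There are thus no more clean sides than narrow fans. Since the numbers of free sides and of open fans are equal, the claim follows.

If a free side is not clean, its trapezoid lies either in an unattached boat, or in a hexagon whose other half borders a boat or star. In the latter case, that boat or star is not in a complete group, since otherwise the side would be glued. In both cases we obtain an incomplete group $G$, to which we charge the side.

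Let $\nu(G)$ be the number of tiles outside $G$ which share an edge with it. Then $G$ is charged at most $\nu(G)$ times. Indeed, each charge of the second kind belongs to a different neighboring hexagon. A charge of the first kind occurs at most once, and $G$ then has a neighbor which is not a hexagon. It remains to show that

$$3\sigma(G)\ge\nu(G) \tag{11}$$

for every incomplete group.

An unattached boat with an empty peak has $\sigma=7$ and $\nu\le8$. With an occupied peak it has $\sigma=2$ and $\nu\le6$, because by (A) the two sides at each $c$ corner face the same tile.

For a group with a star, the sides of the star face at most $m+2z$ outside tiles. The $ac$ sides of the attached boats face at most $2(k-e)+4e$. Their $ab$ sides lie on stems and face tiles which fill a $c$ corner of the star, so they add nothing. Hence $\nu\le5+k+z+2e$, and Eq. (8) gives

$$2(3\sigma-\nu)\ge13z+26e-5k-1.$$

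If $e\ge1$, this is non-negative because $k\le5$. If $z\ge1$, two consecutive peaks are empty, so that $k\le2$, and it is again non-negative. This proves Eq. (11).

Altogether, Eq. (9) yields $\sigma\ge H'-S'+L/3\ge0$, which is Eq. (7). Equality excludes free sides, by the strictness in Eq. (10). It then also excludes incomplete groups, all of which have $\sigma(G)>0$. The tiling therefore either has no supertiles and consists of hexagons, or is a supertiling with $H'=S'$. By the table in Sec. III, the latter condition means $x=5/8$. The converse is immediate, and the proof is complete.

Both extremes exist. The hexagon tiles the plane by translations, and so does the boat $T_{\{1,2,3,4\}}$, with periods $\zeta-\zeta^3$ and $\zeta^2-\zeta^4$. The supertiling built on the boat lattice has $Z=8$, $u=5$, and $N=7$ per cell. Grains of this crystal and of the hexagon crystal realize every composition up to $5/8$, so that

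$$\max N/Z=\tfrac75\,x\qquad(0\le x\le5/8). \tag{12}$$

By the same table and Eq. (10), relaxed coverings exist exactly for $3/5\le x\le5/8$. They have $N/Z=3x-1$, and fall short of the maximum by $1-8x/5$. At the Penrose composition, the two values are

$$\frac{7}{5\tau}=0.8652\ldots\qquad\text{and}\qquad\frac3\tau-1=0.8541\ldots$$

Contrary to the argument in Ref. [7], it thus pays to separate thin rhombi, together with their share of pentagons, into a phase of their own.

## V. Energy of the star tiles

At fixed composition, $S$ is the only tile number which can vary. The most general energy of single tiles therefore reduces to an energy per star, a term familiar from HBS tile Hamiltonians [10]. We consider

$$E=-N-\lambda S.$$

*For $3/5\le x\le5/8$, the ground state energy is given by*

$$-\frac{E_0}{Z}=\begin{cases}(7+\lambda)\,x/5, & 0\le\lambda\le1/2,\\[2pt] 2\lambda-1+3(1-\lambda)\,x, & 1/2\le\lambda\le1.\end{cases} \tag{13}$$

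*For $\lambda<1/2$ the ground states are the mixtures of Sec. IV. For $\lambda>1/2$ they are exactly the relaxed coverings.*

This follows from two identities, which are obtained from the definitions of $\sigma$, $\Delta$, and $F$:

$$E=-\tfrac15(7+\lambda)u+\tfrac15(1-2\lambda)\sigma+\lambda\Delta, \tag{14}$$

$$E=-(2\lambda-1)Z-3(1-\lambda)u+(\lambda-\tfrac12)F+(1-\lambda)\Delta. \tag{15}$$

For $0\le\lambda\le1/2$, the last two terms of Eq. (14) are non-negative. Both vanish in the mixtures, and for $\lambda<1/2$ the first of them vanishes in no other state. For $1/2\le\lambda\le1$, the last two terms of Eq. (15) are non-negative. Both vanish in the relaxed coverings, and for $\lambda>1/2$ the first of them vanishes in no other state.

The coverings lie above the two-phase state by $(1-2\lambda)(1-8x/5)Z$, so the threshold $\lambda=1/2$ is sharp for every $x<5/8$ in this range. For $1/2<\lambda\le1$, Eq. (15) also identifies the ground states in every periodic cell which admits a relaxed covering, whatever its size or phason strain. Each unused flat side then costs at least $\lambda-1/2$.

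The residual entropy in this range is therefore that of the 4-level tilings [11], at the enlarged scale. We add a remark on its numerical value. In a given cell, the number of 4-level tilings exceeds that of the HBS tilings by the factor $\langle2^H\rangle$, averaged over the latter. Reference [7] uses $2^{\langle H\rangle}$ instead, which by Jensen's inequality is a lower bound. The entropy density $0.253\pm0.001$ found there is thus an estimate of a lower bound. It does lie slightly below the value $0.255\pm0.001$ which the same paper derives from Ref. [11].

## VI. Coupling between clusters

Let $M$ be the number of small overlaps which violate Gummelt's orientation condition, and add a term $JM$ to the energy. A relaxed covering with $M=0$ obeys the perfect rule, and hence is a perfect Penrose tiling [2]. In Ref. [7], this coupling was simulated with the system confined to the supertilings. No such confinement is needed.

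*For $1/2<\lambda\le1$ and any $J>0$, the only ground state at $x=1/\tau$ is the perfect Penrose tiling.* Indeed, the first two terms of Eq. (15) are fixed by the composition, and the remainder,

$$(\lambda-\tfrac12)F+(1-\lambda)\Delta+JM,$$

is non-negative. It vanishes exactly if $F=M=0$, that is, for perfect tilings. For $0\le\lambda<1/2$, by contrast, the perfect tiling lies a finite amount above the two-phase state. As the density of overlaps is bounded, a sufficiently weak coupling cannot make it a ground state.

For one value of $\lambda$, even the composition may be left free. At

$$\lambda=1-\tau^{-4}=0.854\ldots,$$

the identity $\tau^4=3\tau+2$ turns the first two terms of Eq. (15) into $-3\tau^{-4}(u+\tau Z)$, a fixed multiple of the area. Among all random PPTs, the states of lowest energy per area are then the relaxed coverings for $J=0$, and the perfect tilings for every $J>0$.

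## VII. Discussion and conclusion

We have determined when cluster density maximization and the relaxed covering rule select the same structures. They do so at frozen tile numbers, and at fixed composition with a star energy $1/2<\lambda\le1$. For $0\le\lambda<1/2$, which includes pure cluster counting, the optimum at fixed composition is phase separated, and its energy is given exactly by Eq. (13).

This does not contradict the simulations of Ref. [7], which use $\lambda=0$ in a single periodic cell and thereby fix the mean phason strain as well. For such a cell, provided it admits a relaxed covering, we have proved only

$$3u-Z\le N_{\max}\le\tfrac75\,u,$$

a window of 1.3% at the Penrose composition. The simulations suggest that the lower value is correct, but we have no proof of this. As in Henley's example [6], local counting cannot supply one: a bound linear in $u$ and $Z$ which holds for all periodic tilings also holds for a mixture of the two crystals. Within this class of bounds, Eq. (7) is the best possible.

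For modeling, the preference for the vertex cluster is thus not sufficient by itself to stabilize a supertile random tiling at zero temperature. A star energy between one half and one cluster energy is sufficient, and with it any penalty on disoriented overlaps leads to perfect quasiperiodic order at the Penrose composition.
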